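# Exact axisymmetric black hole in a non-commutative gauge theory: horizons, thermodynamics and light propagation to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work constructs the rotating black hole of non-commutative Poincaré gauge theory to all orders in the parameter Θ, by applying the Seiberg–Witten map directly to the Kerr spacetime. The twist ∂ₜ∧∂_φ is shown to be the only constant one whose deformed metric is independent of the stationary axisymmetric tetrad. For this twist the Seiberg–Witten equation is solved exactly, and it is integrated by elliptic functions and quadratures. Over a finite range of Θ, the result is an analytic, asymptotically flat black hole. Its horizon geometry, temperature and entropy receive no correction at any order. The equatorial metric is obtained in elementary closed form, and it is not of Kerr type: the strong deflection coefficient grows at order Θ², while the shadow first narrows at order Θ⁴.

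## I. Introduction

Non-commuting coordinates offer a simple way of giving spacetime a minimal scale. In gravity, they can be introduced by gauging the de Sitter group, applying the Seiberg–Witten (SW) map [1], and contracting to the Poincaré group [2]. This procedure gave a deformed Schwarzschild metric at second order in Θ [3]. Jurić, Kumara and Požar [4] later revised that calculation and extended it to other static solutions and other twists, again at second order. They observed that twists involving ∂ᵣ make the horizon singular. The outcome is also known to depend on the tetrad [5].

Rotation has proved harder to include. Araújo Filho, Heidari and Övgün [6] absorbed the static correction into a mass $M_\Theta=M-\Theta^2/64M$ and applied a modified Newman–Janis algorithm. The resulting line element is the Kerr metric of mass $M_\Theta$, so no measurement on it can separate Θ from the mass. A direct deformation of Kerr was studied in the related $GL(2,\mathbb C)$ theory [7], most recently by Qiu, Di Grezia and Esposito [8]. Using the first-order tetrad and an $r$–$\theta$ twist, they found corrections to the temperature and area that diverge at the horizon. To our knowledge, no black hole of the theory of Refs. [2–4] has been obtained beyond second order.

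Twists built from Killing vectors simplify the problem, because star products of invariant fields become ordinary products [9]. The twist $\partial_t\wedge\partial_\phi$ has been used for matter fields [10], for Einstein–Maxwell theory at first order [11], and for static gravitational fields [4]. As shown below, it turns the gravitational SW equation into a matrix flow. The Lorentz part of this flow is a complex form of the Basu–Harvey–Terashima equation for membranes, whose relation to Nahm's equations and elliptic solutions were found by Nosaka, Sakai and Terashima [12,13].

This work uses that reduction to obtain the deformed Kerr geometry without truncation. Section II selects the twist, and Sec. III solves the SW equation and proves convergence. Section IV shows that the horizon data and thermodynamics are exactly those of Kerr. Section V derives the equatorial metric in closed form, and Secs. VI and VII extract the shadow width and the strong deflection coefficient.

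## II. The non-commutative gauge theory and the choice of twist

We use $\hbar=c=G=1$ and $\eta=\mathrm{diag}(-,+,+,+)$. A dagger denotes the adjoint with respect to $v^\dagger w=\eta_{ab}\bar v^aw^b$. After a constant rescaling of the fifth direction, the de Sitter connection contracts to the $5\times5$ matrix

$$
\mathcal A_\mu=\begin{pmatrix}\omega_\mu&e_\mu\\0&0\end{pmatrix}.\tag{1}
$$

For $[x^\mu,x^\nu]=is\Theta^{\mu\nu}$, the deformed connection obeys the SW equation [1,2]

$$
\partial_s\hat{\mathcal A}_\mu=-\frac i4\Theta^{\nu\rho}\big\{\hat{\mathcal A}_\nu,\ \partial_\rho\hat{\mathcal A}_\mu+\hat{\mathcal F}_{\rho\mu}\big\}_\star ,\qquad \hat{\mathcal A}_\mu\big|_{s=0}=\mathcal A_\mu ,\tag{2}
$$

where $\hat{\mathcal F}_{\mu\nu}=\partial_\mu\hat{\mathcal A}_\nu-\partial_\nu\hat{\mathcal A}_\mu+[\hat{\mathcal A}_\mu,\hat{\mathcal A}_\nu]_\star$. Its last column at $s=1$ is the deformed tetrad, and the metric is [3,4]

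$$
\hat g_{\mu\nu}=\tfrac12\eta_{ab}\big(\hat e^a_\mu\star\hat e^{b*}_\nu+\hat e^b_\nu\star\hat e^{a*}_\mu\big).\tag{3}
$$

Integrating Eq. (2) gives the second-order prefactor $1/32$ used in Ref. [6]. Equation (44) of Ref. [4] has $1/16$, so its coefficients are not directly comparable with ours.

The seed is the Kerr spacetime with $0\le a\le M$, described for instance by

$$
\begin{aligned}
e^0&=\sqrt{\Delta/\Sigma}\,(dt-a\sin^2\theta\,d\phi), & e^1&=\sqrt{\Sigma/\Delta}\,dr,\\
e^2&=\sqrt\Sigma\,d\theta, & e^3&=\frac{\sin\theta}{\sqrt\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big].
\end{aligned}\tag{4}
$$

Here $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Any other tetrad independent of $t$ and $\phi$ describes the same field equally well, so $\hat g$ should not depend on this choice. That requirement fixes the twist.

Suppose that $\zeta^\nu=\Theta^{\nu y}\neq0$, with $y=r$ or $y=\theta$. Rotate the tetrad by $\Lambda=\exp[\frac12\sigma(y-y_0)^2L]$, where $L$ is a constant Lorentz generator. At $y=y_0$, each power of σ in a derivative of $e$ or ω comes with two factors $\partial_\alpha y$. Each antisymmetric $\Theta^{\alpha\beta}$ can absorb at most one of them. At second order, $\hat g_{\mu\nu}$ is therefore at most quadratic in σ, and the $\sigma^2$ term needs both free indices on factors $\partial y$.

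This excludes every term in which a free index sits on an undeformed tetrad. Only the product of two first-order tetrads remains, where

$$
e^{(1)}_\mu=-\frac i4\Theta^{\nu\rho}\big[\omega_\nu\partial_\rho e_\mu+(\partial_\rho\omega_\mu+R_{\rho\mu})e_\nu\big].
$$

The σ-dependent part of this expression is $-\frac i4\sigma\,\partial_\mu y\,L\zeta$, so that

$$
\hat g^{(2)}_{yy}=\frac{\sigma^2}{16}\,(L\zeta)\cdot(L\zeta)+(\text{terms at most linear in }\sigma).\tag{5}
$$

Since $L\zeta$ can be any vector orthogonal to ζ, it can be chosen spacelike. A mere change of tetrad then makes the correction arbitrarily large. This applies in particular to the $r$–$\theta$ twist of Ref. [3], on which Ref. [6] rests.

The only remaining constant twist in Boyer–Lindquist coordinates is

$$
\Theta^{t\phi}=-\Theta^{\phi t}=\Theta,\tag{6}
$$

where Θ is a length. We adopt it from now on. The next section shows that it does give a tetrad-independent metric.

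## III. An exact solution of the Seiberg–Witten equation

### A. The matrix flow

Let $\xi=\partial_t$ and $\psi=\partial_\phi$, and define $Aw=\nabla_w\xi$ and $Bw=\nabla_w\psi$. In a tetrad independent of $t$ and $\phi$, one has $\omega_t=A$ and $\omega_\phi=B$. Hence

$$
X\equiv\mathcal A_t=\begin{pmatrix}A&\xi\\0&0\end{pmatrix},\qquad
D_\mu X=\mathcal F_{\mu t}=\begin{pmatrix}R(\partial_\mu,\xi)&0\\0&0\end{pmatrix},\tag{7}
$$

where $D_\mu=\partial_\mu+[\mathcal A_\mu,\cdot\,]$. The same holds for $Y\equiv\mathcal A_\phi$, with $(B,\psi)$ in place of $(A,\xi)$.

Each order of the solution of Eq. (2) is independent of $t$ and $\phi$, so all star products are matrix products. Set $\tau=is\Theta/4$ and let a prime denote $d/d\tau$. Equation (2) becomes

$$
\hat{\mathcal A}_\mu'=\{\hat X,\hat D_\mu\hat Y\}-\{\hat Y,\hat D_\mu\hat X\}.\tag{8}
$$

With $\hat F=[\hat X,\hat Y]$ and $\hat S=\{\hat X,\hat Y\}$, its $t$ and $\phi$ components close on themselves:

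$$
\begin{aligned}
\hat X'&=\{\hat X,\hat F\}=[\hat X^2,\hat Y]=[\hat X,\hat S],\\
\hat Y'&=\{\hat Y,\hat F\}=[\hat X,\hat Y^2]=-[\hat Y,\hat S].
\end{aligned}\tag{9}
$$

These equations are invariant under constant unimodular changes of the basis $(\xi,\psi)$. For imaginary τ, they also preserve the condition $\hat\omega_\mu^\dagger=-\hat\omega_\mu$.

### B. The deformed connection

Define two matrices, equal to the identity at $\tau=0$, by

$$
U_1'=U_1\hat S,\qquad U_2'=-U_2\hat S .\tag{10}
$$

Equation (9) then gives $\hat X=U_1^{-1}XU_1$ and $\hat Y=U_2^{-1}YU_2$. The matrices $U_{1,2}$ depend only on τ and on the values of $X$ and $Y$ at the point considered.

Let $\delta_X$ be the derivative with respect to $X$ in the direction $D_\mu X$, at fixed $Y$. Define $\delta_Y$ in the same way. The solution of Eq. (8) is

$$
\boxed{\ \hat{\mathcal A}_\mu=\mathcal A_\mu+U_1^{-1}\,\delta_YU_1+U_2^{-1}\,\delta_XU_2\ }\tag{11}
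$$

To prove this, call the last two terms $\alpha_Y$ and $\alpha_X$. Put $\mathcal D_Y=\delta_Y+[\alpha_Y,\cdot\,]$ and $\mathcal D_X=\delta_X+[\alpha_X,\cdot\,]$. The Taylor coefficients of $\hat X$ and $\hat Y$ are polynomials in $X$ and $Y$, so the Leibniz rule gives $\hat D_\mu=\mathcal D_X+\mathcal D_Y$ on them.

The two conjugation formulas imply $\mathcal D_Y\hat X=0$ and $\mathcal D_X\hat Y=0$. Varying Eq. (10), we therefore find

$$
\alpha_Y'=\mathcal D_Y\hat S=\{\hat X,\hat D_\mu\hat Y\},\qquad
\alpha_X'=-\mathcal D_X\hat S=-\{\hat Y,\hat D_\mu\hat X\}.
$$

Their sum is Eq. (8). Finally, $\hat{\mathcal A}_t$ and $\hat X$ solve the same linear equation with the same initial value, so they coincide. Likewise, $\hat{\mathcal A}_\phi=\hat Y$.

Equation (11) holds for any metric with two commuting Killing vectors. The correction is a tensor, built pointwise from $\xi,\psi,\nabla\xi,\nabla\psi$, and it is exactly linear in the Riemann tensor. Thus $\hat g$ is the same for all stationary axisymmetric tetrads. Being tensorial, Eqs. (8) and (11) also extend across the axis and the horizons, where they can be evaluated in any regular frame.

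One further identity is needed below. By Eqs. (8) and (9), both $P=\hat D_\mu\hat X$ and $P=\hat D_\mu\hat Y$ satisfy

$$
P'=[\{\hat X,P\},\hat Y]+[\hat X,\{\hat Y,P\}].\tag{12}
$$

As a first use, write $\xi_i=(\xi,\psi)$, $A_i=(A,B)$, $R_{\nu j}=R(\partial_\nu,\xi_j)$, $F=[A,B]=R(\xi,\psi)$ and $\epsilon^{12}=1$. Equation (8) and the first Bianchi identity give $\hat e_\mu=e_\mu+\tau Fe_\mu+O(\tau^2)$. One more derivative, with Eq. (12), gives the leading correction at every angle:

$$
\begin{aligned}
\hat g_{\mu\nu}&=g_{\mu\nu}-\frac{\Theta^2}{8}\,e_{(\mu}\cdot m_{\nu)}+O(\Theta^4),\\
m_\nu&=F^2e_\nu+\epsilon^{ij}R_{\nu j}F\xi_i+\epsilon^{ij}\epsilon^{kl}\big(A_iA_kR_{\nu j}\xi_l+A_kR_{\nu j}A_l\xi_i\big).
\end{aligned}\tag{13}
$$

### C. The convergence and the far field

Only the equations for the Lorentz blocks $\hat A$ and $\hat B$ are nonlinear. In any operator norm, their Taylor series are majorized by the solution of $p'=2p^2q$, $q'=2pq^2$, with $p_0=\|A\|$ and $q_0=\|B\|$. For that solution, $pq=p_0q_0/(1-4p_0q_0\tau)$. All other quantities in Eq. (11) solve linear equations. The series for $\hat g$ therefore converges, and is real analytic, wherever

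$$
|\Theta|\,\|A\|\,\|B\|<1 .\tag{14}
$$

For $a=0$, the static frame gives $\|A\|=M/r^2$ and $\|B\|\le1$. In that case $|\Theta|<4M$ suffices for all $r>2M$.

For general $a$, in an asymptotically Cartesian frame,

$$
A=O(r^{-2}),\quad B=O(1),\quad \xi=O(1),\quad \psi=O(r),\quad D_\mu X=O(r^{-3}),\quad D_\mu Y=O(r^{-2}).
$$

Use a norm defined by a stationary timelike field that is regular on the future horizon and tends to ξ at infinity. Then $\|A\|\|B\|$ is bounded on $r\ge r_+=M+\sqrt{M^2-a^2}$. Condition (14) thus holds on this entire region for small Θ.

The order-$\tau^n$ term of Eq. (11) is a sum of products of $n$ factors $X$ and $n$ factors $Y$, one of them differentiated. Only the rightmost factor contributes its last column. The corresponding term of $\hat e$ is consequently $O(r^{1-2n})$, with constants growing at most geometrically in $n$. The term $n=1$ is in fact $O(r^{-2})$, and it is imaginary, so it enters Eq. (3) only through products of corrections. It follows that

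$$
\hat g_{\mu\nu}-g_{\mu\nu}=O(r^{-3}),\tag{15}
$$

with one more power of $1/r$ for each derivative. The mass and angular momentum of $\hat g$ are exactly $M$ and $J=aM$.

### D. The elliptic integration

Equation (9) implies

$$
(\hat X^2)'=[\hat X^2,\hat S],\qquad(\hat Y^2)'=[\hat S,\hat Y^2],\qquad\hat S'=2[\hat X^2,\hat Y^2].
$$

As in Refs. [12,13], the squares obey Nahm's equations:

$$
T_1'=[T_2,T_3]\ \text{ and cyclic},\qquad (T_1,T_2,T_3)=\big(\hat X^2+\hat Y^2,\ i(\hat Y^2-\hat X^2),\ i\hat S\big).\tag{16}
$$

Kerr is invariant under $(t,\phi)\to(-t,-\phi)$. Hence $A$ and $B$ exchange the plane Π spanned by ξ and ψ with its complement $\Pi^\perp$. The cubic flow (9) preserves this property, so the Lorentz parts of the $T_a$ split into $2\times2$ blocks.

Call a point generic if two conditions hold:

- The discriminant of the blocks of $(A+\lambda B)^2$, a quartic in λ, has simple roots.
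- There is a Killing basis, possibly complex, in which $A$ and $B$ have rank two, are not nilpotent, and have different kernels in $\Pi^\perp$.

As $r\to\infty$, $r^2A/M$ tends to a radial boost and $B$ to an axial rotation. The rescaled quartic tends to $\lambda^4+2\lambda^2\cos2\theta+1$, and both conditions hold if $\sin2\theta\ne0$. By analyticity, generic points are open and dense in the exterior. At such a point, the integration has three steps.

First, the traceless parts $t_a$ of a block satisfy $(\mathrm{tr}\,t_at_b)'\propto\delta_{ab}$. The first condition says that the matrix $\mathrm{tr}\,t_at_b$ has distinct eigenvalues, so a constant complex rotation diagonalizes it. Then $t_a=f_a\rho_a$, with constant $\rho_a$ obeying $[\rho_1,\rho_2]=\rho_3$ and cyclic. Equation (16) becomes the Euler top, $f_1'=f_2f_3$ and cyclic, with solution

$$
(f_1,f_2,f_3)=d\,(-k\,\mathrm{sn}\,w,\ ik\,\mathrm{cn}\,w,\ i\,\mathrm{dn}\,w),\qquad w=d\,(\tau-\tau_0).\tag{17}
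$$

The constants $d$, $\tau_0$ and the modulus $k$ are fixed by the initial values.

Second, let $L_1$ and $L_2$ be the Lorentz blocks of $U_1$ and $U_2$. The relation $\hat A^2=L_1^{-1}A^2L_1$ fixes $L_1$ up to a diagonal matrix in each block. Equation (10) gives the logarithmic derivative of that matrix. The same applies to $L_2$, so $\hat A$ and $\hat B$ are known by quadrature.

Third, the conjugation formulas and the second condition allow the last columns of $\hat X$ and $\hat Y$ to be written as $L_1^{-1}\xi+\hat Av$ and $L_2^{-1}\psi+\hat Bv$, with a unique $v\in\Pi^\perp$. A constant $v$ drops out of Eq. (9), which therefore gives $v'$ explicitly. The last columns of $U_{1,2}$ then follow by integrating Eq. (10).

These steps apply to all nearby data of the same block form, so the variations in Eq. (11) follow by differentiation.

## IV. The horizons and the thermal behavior

### A. The horizon geometry and the angular velocity

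Let $\mathcal H$ be the surface $r=r_+$. In Kerr it is generated by $\chi=\xi+\Omega_H\psi$, with

$$
\Omega_H=\frac a{r_+^2+a^2},\qquad \nabla_\chi\chi=\kappa\chi,\qquad \kappa=\frac{r_+-M}{r_+^2+a^2}.
$$

Moreover, $\nabla_w\chi\propto\chi$ for every $w$ tangent to $\mathcal H$. In this section we replace ξ by χ in $X$, which is a unimodular change of basis.

Consider complex matrices of the form (1) whose upper block preserves both the line of χ and $T\mathcal H$, and whose last column lies in $T\mathcal H$. They form an associative algebra $\mathfrak p$. Passing to the quotient $T\mathcal H/\chi$ defines a homomorphism π from $\mathfrak p$ to $3\times3$ matrices.

Choose a frame in which $\chi\propto e_0+e_1$ along $\mathcal H$. Then $X$ and $\mathcal A(w)$ belong to $\mathfrak p$ for tangent $w$. So does $Y$, since $B\chi=\nabla_\psi\chi\propto\chi$. In addition, $\pi(X)=0$, because $A$ maps $T\mathcal H$ into the line of χ.

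The tangential components of Eq. (8) contain only products and tangential derivatives. They therefore preserve $\mathfrak p$ and commute with π. Equation (9) gives $\pi(\hat X)=0$. Every term on the right of Eq. (8) contains $\hat X$, so $\pi(\hat{\mathcal A}(w))$ is independent of τ.

Thus $\hat e(w)-e(w)$ is a multiple of χ, which is orthogonal to all of $T\mathcal H$. We conclude that

$$
\hat g(w_1,w_2)=g(w_1,w_2)\qquad\text{for all }w_1,w_2\in T\mathcal H .\tag{18}
$$

The surface $r=r_+$ is a Killing horizon of $\hat g$, with the same angular velocity and the same induced metric as in Kerr.

### B. The surface gravity

Let $\hat u=\hat e(\chi)$ be the last column of $\hat X$. On $\mathcal H$ it is proportional to χ. The eigenvalue on χ is multiplicative on $\mathfrak p$, so it vanishes on the commutator in Eq. (9). Hence $\hat A\hat u=\kappa\hat u$ for all τ.

Now let $\partial_\mu$ be any direction, including a transverse one. Since κ is constant, for tangent $w$ we have

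$$
R(w,\chi)\chi=(\nabla_wA)\chi=\nabla_w(\kappa\chi)-A\nabla_w\chi=0 .
$$

The pair symmetry of the Riemann tensor then gives $R(\partial_\mu,\chi)\chi\propto\chi$, that is, $D_\mu X\in\mathfrak p$.

By Eq. (12), $\hat D_\mu\hat X$ stays in $\mathfrak p$. Its last column, $\partial_\mu\hat u+\hat\omega_\mu\hat u-\hat A\hat e_\mu$, is therefore orthogonal to $\hat u$. As $\hat\omega_\mu$ and $\hat A$ are anti-Hermitian, on $\mathcal H$ we obtain

$$
\partial_\mu\,\hat g(\chi,\chi)=2\,\mathrm{Re}\,\hat u^\dagger\hat A\hat e_\mu=-2\kappa\,\hat g(\chi,\partial_\mu).\tag{19}
$$

This is the defining equation of the surface gravity, so $\hat\kappa=\kappa$.

The proofs of Eqs. (18) and (19) use no field equations. They cover the inner and extremal horizons, and any stationary axisymmetric Killing horizon with constant κ, as long as the flow exists there.

### C. The event horizon

By analyticity and Eq. (15), $\hat g$ is Lorentzian on $r\ge r_+$ for small Θ. Consider $\ell=(r^2+a^2)\xi+a\psi$, whose Kerr norm is $-\Delta\Sigma$. Equation (18) shows that $\hat g(\ell,\ell)$ vanishes at $r_+$. When $a=M$, Eqs. (18) and (19) show that it vanishes to second order.

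The ratio $\hat g(\ell,\ell)/\Delta\Sigma$ is thus continuous on $r\geq r_+$. It equals $-1$ at $\Theta=0$ and tends to $-1$ at infinity, so it is negative everywhere for small Θ. Adding a small outward component to ℓ gives timelike curves that reach infinity from every point with $r>r_+$. The null surface $r=r_+$, on the other hand, can be crossed only inwards.

Consequently, for each $0\le a\le M$ there is a $\Theta_*>0$ with the following property. For $|\Theta|<\Theta_*$, the metric $\hat g$ describes an asymptotically flat black hole with event horizon $r=r_+$, and it is analytic on and outside that horizon, including the axis.

### D. The temperature, the entropy and the remnant mass

Equations (15), (18) and (19) give, to all orders in Θ,

$$
T=\frac{\sqrt{M^2-a^2}}{4\pi Mr_+},\qquad S=\frac{\text{Area}}4=2\pi Mr_+,\qquad dM=T\,dS+\Omega_H\,dJ .\tag{20}
$$

The heat capacities are then those of Kerr. So are the bosonic and fermionic factors $[e^{(\omega-m\Omega_H)/T}\mp1]^{-1}$ for test fields.

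No horizon divergence of the kind reported in Ref. [8] occurs. The temperature vanishes only at $M=a$, so the Θ-dependent remnant of Ref. [6] has no counterpart here. That remnant is the Kerr extremality condition $M_\Theta=a$, written in terms of $M$.

## V. The equatorial geometry

The reflection $\theta\to\pi-\theta$ preserves all the data in Eq. (11). It is therefore an isometry of $\hat g$, and the equatorial plane is totally geodesic. On this plane the direction $e_2$ decouples.

Let $n=e_1$. In the basis $(e_0,e_3)$ of Π, the radial derivative is $\nabla_n=(\sqrt\Delta/r)\partial_r-(a/r^2)\sigma_1$, where $\sigma_1$ is the first Pauli matrix. Let $\mathbf u_0$ have columns ξ and ψ. Define $\mathbf p_0=\nabla_n\mathbf u_0$ and $\nabla_n\mathbf p_0=\mathsf E\,\mathbf u_0$. Explicitly,

$$
\mathbf u_0=\frac1r\begin{pmatrix}\sqrt\Delta&-a\sqrt\Delta\\-a&r^2+a^2\end{pmatrix},\quad
\mathbf p_0=\frac1{r^2}\begin{pmatrix}M&-a(r+M)\\0&r\sqrt\Delta\end{pmatrix},\quad
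\mathsf E=\frac M{r^3}\begin{pmatrix}-2&0\\0&1\end{pmatrix}.\tag{21}
$$

We introduce the real symmetric matrices $G=\mathbf u_0^\dagger\mathbf u_0$, $K=\mathbf p_0^\dagger\mathbf u_0=\frac12\nabla_nG$ and $Q=\mathbf p_0^\dagger\mathbf p_0$. We also set

$$
\begin{aligned}
\gamma&=\det\mathbf p_0=\frac{M\sqrt\Delta}{r^3}, & x&=\frac{\gamma\Theta}2=-2i\gamma\tau,\\
\beta&=\tfrac12\mathrm{tr}(Q^{-1}K)=\frac{r^2(r-M)}{2M\sqrt\Delta},\qquad & z&=\beta\,(1-\cos x).
\end{aligned}\tag{22}
$$

Let ε be the matrix $(\epsilon^{ij})$ and let $K_\perp=K-\beta Q$. The relations $\det Q=-\gamma^2$ and $\mathrm{tr}(Q^{-1}K_\perp)=0$ imply

$$
Q\epsilon Q=-\gamma^2\epsilon,\qquad Q\epsilon K_\perp=-K_\perp\epsilon Q,\qquad e^{-2\tau Q\epsilon}=\cos x-\frac{i\sin x}{\gamma}\,Q\epsilon .\tag{23}
$$

### A. The temporal and azimuthal components

In the splitting $\Pi\oplus n\oplus(\text{fifth direction})$, write

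$$
\hat X_i=(\hat X,\hat Y)_i=\begin{pmatrix}0&p_i&u_i\\-p_i^\dagger&0&0\\0&0&0\end{pmatrix},
$$

and collect the columns into $\mathbf p$ and $\mathbf u$. Split $H=\mathbf p^\dagger\mathbf p=Q-\frac12f\epsilon$ and $N=\mathbf p^\dagger\mathbf u=C-\frac12h\epsilon$ into symmetric and antisymmetric parts. The symmetric part of $H$ keeps its initial value $Q$, because it is a $1\times1$ block of Eq. (16).

The equation $\hat X_i'=\{\hat X_i,\hat F\}$ now reads

$$
\mathbf p'=\mathbf p\,(\tfrac12f-\epsilon Q),\qquad (\mathbf p^\dagger)'=(\tfrac12f-Q\epsilon)\,\mathbf p^\dagger,\qquad \mathbf u'=\mathbf p\,(\tfrac12h-\epsilon C).
$$

It follows that $H'=-2Q\epsilon Q-\frac12f^2\epsilon$ and $N'=-2Q\epsilon C-\frac12fh\,\epsilon$, with $H(0)=Q$ and $N(0)=K$. Using Eq. (23), one verifies the solution

$$
H=Q+i\gamma\tan x\;\epsilon=\frac{Q\,e^{-2\tau\epsilon Q}}{\cos x},\qquad N=\beta H+e^{-2\tau Q\epsilon}K_\perp ,\tag{24}
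$$

in which the last term is symmetric.

The $t$–$\phi$ block $\hat G$ of the metric is the real part of

$$
\mathbf u^\dagger\mathbf u=N^\dagger H^{-1}N=\beta^2H+2\beta\cos x\,K_\perp+\cos x\,K_\perp Q^{-1}K_\perp e^{2\tau\epsilon Q}.
$$

This real part is $(\beta Q+\cos x\,K_\perp)Q^{-1}(\beta Q+\cos x\,K_\perp)$, that is,

$$
\hat G=(\cos x\;\mathbf u_0+z\,\mathbf p_0)^\dagger(\cos x\;\mathbf u_0+z\,\mathbf p_0).\tag{25}
$$

### B. The radial component

By the block structure, $\hat e(n)=\Xi\,n$ for a complex function Ξ. Set $W_{ij}=\{\hat X_i,\hat D_n\hat X_j\}$. Equations (9) and (12) give

$$
W_{1j}'=2[\hat X^2,W_{2j}]-[\hat S,W_{1j}],\qquad W_{2j}'=[\hat S,W_{2j}]-2[\hat Y^2,W_{1j}].
$$

Define $Z=\mathbf p_0^\dagger\mathsf E\mathbf u_0$ and $\mathcal E=\mathbf u_0^\dagger\mathsf E\mathbf u_0$. The $nn$ entry of $W_{ij}$ is constant and equals $-2Z_{ij}$. Its $n5$ entry, denoted $-\mathcal B_{ij}$, obeys

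$$
\mathcal B'=-2Q\epsilon\mathcal B+4C\epsilon Z,\qquad \mathcal B(0)=\mathcal E .
$$

With $C$ taken from Eq. (24), the solution is

$$
\mathcal B=2\beta Z+e^{-2\tau Q\epsilon}\big(\mathcal E-2\beta Z+4\tau K_\perp\epsilon Z\big).\tag{26}
$$

Equation (8) gives $\Xi'=\mathrm{tr}(\epsilon\mathcal B)$. The required traces follow from Eq. (21):

$$
\begin{gathered}
\mathrm{tr}(\epsilon\mathcal E)=0,\qquad \mathrm{tr}(\epsilon Z)=-\frac{3a\gamma}{r^2},\qquad \mathrm{tr}\big[Q^{-1}(\mathcal E-2\beta Z)\big]=1,\\
\mathrm{tr}(Q^{-1}K_\perp\epsilon Z)=\beta\,\mathrm{tr}(\epsilon Z),\qquad \mathrm{tr}(\epsilon K_\perp\epsilon Z)=-\gamma^2\Gamma,\\
\Gamma\equiv\frac{r(M^2-a^2)}{2M\Delta}-\frac rM+\frac52 .
\end{gathered}
$$

At fixed $r$, we thus have

$$
\frac{d\Xi}{dx}=\frac12\sin x+\Gamma x\cos x-\frac{3ia\beta}{r^2}\,(1-\cos x+x\sin x),\qquad \Xi\big|_{x=0}=1 .
$$

Integrating, and using $\nabla_n\beta=\frac32-\Gamma$ and $\beta\,\nabla_n\ln\gamma=\Gamma-1$, we get

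$$
\Xi=\cos x+x\sin x+\frac{\sqrt\Delta}r\frac{dz}{dr}-\frac{3ia\,xz}{r^2}.\tag{27}
$$

### C. The line element

Combining Eqs. (25) and (27) gives the exact equatorial metric:

$$
\boxed{\begin{aligned}
d\hat s^2={}&-\Big[\Big(\frac{\sqrt\Delta}r\cos x+\frac{Mz}{r^2}\Big)(dt-a\,d\phi)-\frac{az}r\,d\phi\Big]^2\\
&+\frac1{r^2}\Big[\cos x\,\big((r^2+a^2)d\phi-a\,dt\big)+z\sqrt\Delta\,d\phi\Big]^2+\frac{r^2}\Delta\,|\Xi|^2dr^2
\end{aligned}}\tag{28}
$$

Its $t$–$\phi$ block has determinant

$$
\det\hat G=-\Delta\,\Phi^2,\qquad \Phi=\cos^2x+\frac{r(r-M)^2}{4M\Delta}\sin^2x .\tag{29}
$$

Equation (28) provides an independent check of Sec. IV. Its surface gravity is $\kappa\,\Phi/|\Xi|$ evaluated at $r_+$. The functions Φ and Ξ were computed separately, yet both tend there to $1+\Theta^2M(M^2-a^2)/16r_+^5$, as Eq. (19) requires.

The solution also shows where the construction ends. The matrix $H$ in Eq. (24) has a pole at $|x|=\pi/2$, where the deformed spin connection diverges. Hence $\Theta_*\le\pi/\max_r\gamma$. For $a=0$, the maximum lies at $r=5M/2$, and the SW flow can exist on the whole exterior only if

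$$
M>\frac{4|\Theta|}{25\sqrt5\,\pi}.\tag{30}
$$

This bound marks a breakdown of the map at nonzero temperature, and no finite truncation in Θ reveals it.

## VI. Null geodesics and shadows

Take $a<M$ and consider an equatorial photon with unit energy and impact parameter $b$. Its equations of motion are

$$
\hat g_{rr}\,\dot r^2=\frac{\mathcal V}{\Delta\Phi^2},\qquad \dot\phi=-\frac{\partial_b\mathcal V}{2\Delta\Phi^2},\qquad \mathcal V=\hat G_{\phi\phi}+2b\,\hat G_{t\phi}+b^2\hat G_{tt}.\tag{31}
$$

The Kerr potential is $\mathcal V_0=r^2+a^2-b^2+2M(b-a)^2/r$. The Cayley–Hamilton identity for $G^{-1}K$ gives

$$
Q=\frac{r-M}{r\sqrt\Delta}\,K-\frac M{r^3}\,G .
$$

Substituting this into Eq. (25), we find exactly

$$
\mathcal V=\Big(\cos^2x-\frac{Mz^2}{r^3}\Big)\big(\mathcal V_0+\varrho\,\partial_r\mathcal V_0\big),\qquad
\varrho=\frac{2r^2z\sqrt\Delta\cos x+r(r-M)z^2}{2\,(r^3\cos^2x-Mz^2)}.\tag{32}
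$$

For small Θ the prefactor is positive, and the circular photon orbits are the solutions of

$$
\mathcal V_0+\varrho\,\partial_r\mathcal V_0=0,\qquad (1+\partial_r\varrho)\,\partial_r\mathcal V_0+\varrho\,\partial_r^2\mathcal V_0=0 .\tag{33}
$$

In Kerr, their radii are the two roots $r_c>r_+$ of $r_c(r_c-3M)^2=4Ma^2$. With the upper sign for the prograde orbit, one has there

$$
b_c=\pm\frac{r_c+3M}2\sqrt{\frac{r_c}M},\qquad \Delta_c=\frac{r_c(r_c-M)^2}{4M},\qquad \partial_r^2\mathcal V_0=6,\qquad \partial_b\mathcal V_0=\mp2\sqrt{\Delta_c}.
$$

The implicit function theorem therefore gives a unique nearby solution $(\hat r_c,\hat b_c)$ of Eq. (33), analytic in $\Theta^2$.

The first equation in (33) forces $\delta b=O(\Theta^4)$. The second then gives

$$
\delta r=-\varrho_c+O(\Theta^4),\qquad \varrho_c=\frac{\Theta^2(r_c-M)^3}{64\,r_c^4}.
$$

At fourth order, the first equation reads $\partial_b\mathcal V_0\,\delta b+3\,\delta r^2+6\varrho_c\,\delta r=0$. Therefore

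$$
|\hat b_c|=|b_c|-\frac{3\,\Theta^4}{4096}\sqrt{\frac M{r_c}}\;\frac{(r_c-M)^5}{r_c^8}+O(\Theta^6).\tag{34}
$$

In Kerr, the values $1/b_c$ are the unique, nondegenerate global extrema in $r$ of the angular velocities of the two null Killing directions. This property persists for small Θ. The two values $\hat b_c$ thus bound the interval of captured equatorial rays, and they are the left and right edges of the shadow seen edge-on.

Both edges move inwards for every $a<M$, and neither moves at order $\Theta^2$. A second-order calculation would therefore miss the effect. For $a=0$,

$$
|\hat b_c|=3\sqrt3\,M\Big[1-\frac23\Big(\frac\Theta{36M}\Big)^4+O(\Theta^6)\Big].\tag{35}
$$

Since $M$ and $J$ are unchanged, Eq. (34) also proves that, for small $\Theta\neq0$, the new geometry is not isometric to any Kerr metric.

## VII. Gravitational lensing in the strong deflection limit

By Eq. (31), a ray with turning point $r_0$ is deflected through

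$$
\hat\alpha(b)=\mp\int_{r_0}^\infty\frac{r\,|\Xi|\,\partial_b\mathcal V}{\Delta\,\Phi\,\sqrt{\mathcal V}}\,dr-\pi .\tag{36}
$$

Near the photon orbit, $\mathcal V\simeq\frac12\partial_r^2\mathcal V\,(r-\hat r_c)^2+\partial_b\mathcal V\,(b-\hat b_c)$. The integral then has the standard form $\hat\alpha=-\bar a\ln(b/\hat b_c-1)+O(1)$ [14], with the exact coefficient

$$
\bar a=\frac{r\,|\Xi|\,|\partial_b\mathcal V|}{\Delta\,\Phi\,\sqrt{2\,\partial_r^2\mathcal V}}\Bigg|_{\hat r_c,\hat b_c}.\tag{37}
$$

To expand it, let $l$ be the Kerr proper radial distance and put $\tilde l=l+z$. Since $K=\frac12\,dG/dl$, Eqs. (25) and (27) become

$$
d\hat s^2=(1-x^2)\,G(\tilde l)+(1+x^2)\,d\tilde l^{\,2}+O(\Theta^4).\tag{38}
$$

Along null geodesics, $d\phi/d\tilde l$ is therefore the Kerr expression multiplied by $1+x^2$. The Kerr value of Eq. (37) is $r_c/\sqrt{3\Delta_c}$, so

$$
\bar a=\frac{2\sqrt{Mr_c}}{\sqrt3\,(r_c-M)}\Big[1+\frac{\Theta^2M(r_c-M)^2}{16\,r_c^5}+O(\Theta^4)\Big].\tag{39}
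$$

Non-commutativity increases $\bar a$ for both prograde and retrograde rays. For $a=0$, one finds $\bar a=1+\Theta^2/972M^2+O(\Theta^4)$.

## VIII. Conclusion

In this work, we obtained the rotating black hole of non-commutative Poincaré gauge theory directly from the SW equation and to all orders. Independence of the stationary axisymmetric tetrad singled out the twist $\partial_t\wedge\partial_\phi$. The solution, Eq. (11), converges over a finite range of Θ, is regular on the horizon and the axis, and takes the elementary form (28) on the equator.

The mass, angular momentum, horizon geometry, angular velocity and surface gravity are exactly undeformed. The thermodynamics is therefore that of Kerr, with no non-commutative remnant in the range where the map exists. The exterior does differ from Kerr: strong lensing is enhanced at order $\Theta^2$, and the shadow narrows at order $\Theta^4$.

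As in Refs. [3,4], the metric is defined as the SW image of a classical solution, and no separate deformed field equation has been imposed. The results refer to the standard equation (2), without additional field redefinitions, and to tetrads that share the symmetries of the black hole. The optimal value of $\Theta_*$ and the shadow contour away from its equatorial edges remain to be determined from Eq. (11).
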